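\documentclass[aps,pra,preprint,onecolumn]{revtex4-2}
\usepackage{amsmath,amsfonts,amssymb,bm}

\begin{document}
\title{First quantum correction to the photon yield in nonlinear Compton scattering for arbitrary fields and electron energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If an electron is deflected by a laser pulse, the number of photons that it emits above an energy $\hbar\omega_m$ grows logarithmically as $\omega_m\to 0$. The first quantum correction to this yield was recently studied for an ultrarelativistic electron of energy $\varepsilon$ and reported to scale as $\hbar\omega_m/\varepsilon$. Here, we obtain the correction for an unpolarized electron of any energy crossing a smooth field of any spacetime structure, both at fixed emission direction and integrated over the angles. We find that it does not vanish with $\omega_m$. Its main part is local in time and Lorentz invariant: in a source-free field, the emission rate per unit proper time is lowered by $2\sigma_T/m$ times the field energy density in the electron rest frame, where $\sigma_T$ is the Thomson cross section and $m$ is the electron mass. This is exactly one half of the rate at which classical radiation reaction contracts phase space. A second cutoff-independent term, of infrared origin, appears when the deflection depends on the impact point, as it does in a focused beam. The term proportional to $\hbar\omega_m/\varepsilon$ is recovered as a special case of the next order in $\omega_m$. For plane waves and within the quasiclassical approximation, we confirm the cutoff-independent correction by means of a two-sided bound that holds for any value of the quantum nonlinearity parameter.
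\end{abstract}

\maketitle

\section{Introduction}
The energy radiated by a classical charge is given by Larmor's formula as a single integral along the trajectory \cite{Jackson,Landau2}. The corresponding number of photons, obtained by dividing the energy spectrum by $\hbar\omega$, is a more complicated quantity. It is a double integral along the trajectory \cite{Stodolsky}, and it diverges logarithmically at low frequencies unless the final and the initial momenta coincide \cite{Jackson,Bloch}. One therefore considers the yield $P(\omega_m)$ of photons with angular frequency above a threshold $\omega_m$, and one can ask how it departs from its classical value $P_c(\omega_m)$. We use units with $\epsilon_0=c=1$ but keep $\hbar$ explicit. The electron has charge $e<0$ and mass $m$, and the fine-structure constant is $\alpha=e^2/4\pi\hbar$, so that $\hbar\alpha$ is a classical quantity. The metric is $\text{diag}(+1,-1,-1,-1)$ and $(ab)=a_{\mu}b^{\mu}$.

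In an intense laser field the emission process is nonlinear Compton scattering \cite{Ritus,DiPiazzaRMP,Fedotov}. For plane waves, its infrared structure has been analyzed in Refs.~\cite{Dinu2012,Ilderton2013,Krachkov2024,Krachkov2026}, and the final-state integrals of the total probability have been taken by Dinu \cite{Dinu2013}. Focused pulses have been considered recently by Di Piazza and Audagnotto \cite{DPA}, who employed the quasiclassical approximation \cite{Baier,DiPiazza2021} and thus assumed the electron to be ultrarelativistic. At small $\omega_m$, their result for the first quantum correction $\delta P$ to the angular distribution of the yield is (see Eq.~(57) in Ref.~\cite{DPA})
\begin{equation}
\label{DPA_result}
\left.\frac{d\,\delta P}{d\Omega}\right|_{\text{Ref.~\cite{DPA}}}=\frac{\alpha}{4\pi^2}\frac{\hbar\omega_m}{\varepsilon}(\Delta\bm{V})^2.
\end{equation}
Here, $\varepsilon$ is the initial electron energy and $\Delta\bm{V}$ is the net change of $\bm{v}_{\perp}/(1-\bm{n}\cdot\bm{v})$, where $\bm{v}_{\perp}$ is the part of the electron velocity $\bm{v}$ perpendicular to the emission direction $\bm{n}$. According to Eq.~(\ref{DPA_result}), the correction is tiny and disappears together with the threshold.

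First-order quantum corrections to radiation have also been studied without the ultrarelativistic assumption. Bagrov, Belov, and Trifonov showed by means of trajectory-coherent states that in an arbitrary field they are functionals of the classical trajectory \cite{Bagrov}. For a scalar particle in a potential depending on one coordinate, the correction to the radiated energy was worked out in Refs.~\cite{Higuchi,Yamamoto}. It is nonlocal in time, and it can differ for two fields that produce the same classical motion \cite{Higuchi}.

Below, we show that for the photon yield the integrals over the frequency and over the angles can be taken in closed form, for any field and any electron energy. In a source-free field, we find
\begin{equation}
\label{main_intro}
\delta P=-\frac{\sigma_T}{m}\int d\tau\,(\bm{E}_*^2+\bm{B}_*^2)+\frac{\hbar\alpha}{2}\bm{\nabla}_{\bm{x}_0}\cdot\bm{Y}+O(\hbar\alpha\omega_m).
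\end{equation}
In this equation $\sigma_T=e^4/6\pi m^2$, $\tau$ is the proper time, $\bm{E}_*$ and $\bm{B}_*$ are the fields in the instantaneous rest frame, $\bm{x}_0$ is the initial position, and $\bm{Y}$ is an elementary function of the initial and final momenta, given in Eq.~(\ref{dP_IR}). The corresponding angular distribution is Eq.~(\ref{main_angular}). To our knowledge, these two formulas are new. They remove the restriction to ultrarelativistic electrons, and they show that Eq.~(\ref{DPA_result}) is only the cutoff-dependent part of the correction, even within the quasiclassical approximation.

The plan of the paper is the following. Section~\ref{Sec_spectrum} expresses the first quantum correction to the spectrum as a Poisson bracket of classical amplitudes. This bracket is integrated over the frequency in Sec.~\ref{Sec_angular} and over the angles in Sec.~\ref{Sec_total}, where the connection with radiation reaction is also discussed. In Sec.~\ref{Sec_PW} the results are tested against the exact plane-wave probability and compared with Ref.~\cite{DPA}. Section~\ref{Sec_concl} contains the conclusions, and the semiclassical reduction of the Dirac theory is carried out in an appendix.

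\section{Emission spectrum in an arbitrary field at first order in $\hbar$}
\label{Sec_spectrum}
We assume that the background four-potential $A^{\mu}(x)$ is smooth, is bounded together with its derivatives, and vanishes for $|t|\ge T$. Every order of the expansion in $\hbar$ depends only on the potential near the classical trajectories. The assumption therefore covers any smooth pulse that the electron enters and leaves within a finite time. This includes unipolar pulses, because the constant potential that they leave behind can be gauged away.

At $t=-T$ the electron is unpolarized and is otherwise described by an arbitrary density matrix $\rho$, localized in a bounded region of phase space. We indicate by $W(\bm{x}_0,\bm{p})$ its Wigner function, normalized to unity, and we set
\begin{equation}
\langle O\rangle=\int d^3\bm{x}_0\,d^3\bm{p}\,W(\bm{x}_0,\bm{p})\,O(\bm{x}_0,\bm{p}).
\end{equation}
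Each point $(\bm{x}_0,\bm{p})$ labels a solution $x^{\mu}(\tau)$ of the Lorentz equation, whose kinetic four-momentum $\pi^{\mu}(\tau)$ evolves from $p^{\mu}=(\varepsilon,\bm{p})$ to $p^{\prime\mu}$. Poisson brackets refer to these initial data, with $\{x_0^a,p^b\}=\delta^{ab}$.

As in Ref.~\cite{DPA}, we consider the tree-level emission by the electron in the Furry picture \cite{Landau4}. Radiation reaction and the emission by the polarized vacuum are thus not included. For a photon with wave four-vector $k^{\mu}=\omega n^{\mu}=\omega(1,\bm{n})$, let $\bm{a}_1$ and $\bm{a}_2$ be orthonormal vectors perpendicular to $\bm{n}$. The spectrum is
\begin{equation}
\label{spectrum_exact}
\begin{split}
\frac{dP}{d\omega d\Omega}&=\frac{\alpha\omega}{4\pi^2}\text{Tr}(\rho M_j^{\dagger}M_j),\\
M_j&=\Lambda\int dt\,e^{i\omega t}\,U(T,t)\,\bm{\alpha}\cdot\bm{a}_j\,e^{-i\bm{k}\cdot\bm{x}}\,U(t,-T)\,\Lambda,
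\end{split}
\end{equation}
where $U$ is the evolution operator of the Dirac equation in the background, $\bm{\alpha}$ are the Dirac matrices, and $\Lambda$ projects onto the free positive-energy states. The time integral is damped adiabatically at infinity, and a repeated index $j$ is summed over $j=1,2$.

We expand Eq.~(\ref{spectrum_exact}) in $\hbar$ at fixed $m$, $eA^{\mu}(x)$, and $\omega$, without counting the power of $\hbar$ hidden in the overall factor $\alpha$. Physically, this requires that in the electron rest frame the field is much weaker than $F_{cr}=m^2/\hbar|e|$ and varies little over a Compton wavelength. In particular, the quantum nonlinearity parameter $\chi=|\bm{E}_*|/F_{cr}$ has to be small. Contributions that vanish faster than any power of $\hbar$, such as pair production by the background, are dropped.

The classical amplitude is most simply written by parametrizing the trajectory with the retarded time $\eta=(nx)=t-\bm{n}\cdot\bm{x}$. We define
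\begin{equation}
\label{defs}
\kappa=(n\pi),\qquad V_j(\eta)=\frac{\bm{a}_j\cdot\bm{\pi}}{\kappa}=\bm{a}_j\cdot\dot{\bm{x}},\qquad f_j(\omega)=\int d\eta\,\dot{V}_j(\eta)e^{i\omega\eta},
\end{equation}
where $d\eta=\kappa\,d\tau/m$ and the dot is the derivative with respect to $\eta$. The functions $\dot{V}_j(\eta)$ are smooth and have compact support.

Recall that the Weyl symbol of a product of two operators with symbols $a$ and $b$ is $a\star b=ab+(i\hbar/2)\{a,b\}+O(\hbar^2)$, and that expectation values are averages of symbols with the Wigner function \cite{Zworski}. We show in the appendix that, apart from a unitary factor which cancels in Eq.~(\ref{spectrum_exact}), $M_j$ acts on two-component wave functions and has the symbol
\begin{equation}
\label{symbol}
\frac{i}{\omega}f_j(\omega)\,\mathbb{I}+\hbar s_j(\omega)+O(\hbar^2),\qquad \text{tr}\,s_j(\omega)=0,
\end{equation}
where $\mathbb{I}$ and tr are the identity and the trace in spin space. The matrices $s_j$ drop out of the spin average, and we obtain
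\begin{equation}
\label{spectrum}
\frac{dP}{d\omega d\Omega}=\frac{\alpha}{4\pi^2\omega}\left[\left\langle|\bm{f}(\omega)|^2+\frac{i\hbar}{2}\{f_j^*(\omega),f_j(\omega)\}\right\rangle+O(\hbar^2)\right].
\end{equation}
We also show in the appendix that the remainder is bounded by $\hbar^2$ times a function that decreases faster than any power of $\omega$. Equation~(\ref{spectrum}) can therefore be integrated term by term from any fixed $\omega_m>0$ to infinity:
\begin{equation}
\label{split}
\frac{dP}{d\Omega}=\left\langle\frac{dP_c}{d\Omega}+\frac{d\,\delta P}{d\Omega}\right\rangle+O(\alpha\hbar^2),
\end{equation}
where
\begin{equation}
\label{dP_def}
\frac{dP_c}{d\Omega}=\frac{\alpha}{4\pi^2}\int_{\omega_m}^{\infty}\frac{d\omega}{\omega}|\bm{f}|^2,\qquad
\frac{d\,\delta P}{d\Omega}=\frac{\hbar\alpha}{8\pi^2}\int_{\omega_m}^{\infty}\frac{d\omega}{\omega}\,i\{f_j^*,f_j\}.
\end{equation}

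Equation~(\ref{spectrum}) is a phase-space version of the statement in Ref.~\cite{Bagrov} that the first correction is determined by classical data. Its two terms come from the symmetrized product and from the commutator of the currents, a decomposition familiar from quantum optics \cite{Dalibard}. Weyl symbols have also been used recently to extract classical radiative observables from scattering amplitudes \cite{Ochirov,Moynihan}. Our task is to evaluate the second integral in Eq.~(\ref{dP_def}).

\section{Quantum correction to the angular distribution of the photon yield}
\label{Sec_angular}
The kernel $K(\eta,\eta')=\{\dot{V}_j(\eta),\dot{V}_j(\eta')\}$ is smooth, compactly supported, and antisymmetric. Thus,
\begin{equation}
i\{f_j^*,f_j\}=\int d\eta d\eta'\,K(\eta,\eta')\sin[\omega(\eta-\eta')],
\end{equation}
and the frequency integral gives
\begin{equation}
\label{dP_Si}
\frac{d\,\delta P}{d\Omega}=\frac{\hbar\alpha}{8\pi^2}\int d\eta d\eta'\,K(\eta,\eta')\left[\frac{\pi}{2}\text{sgn}(\eta-\eta')-\text{Si}\big(\omega_m(\eta-\eta')\big)\right],
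\end{equation}
where $\text{Si}(z)=\int_0^zdz'\sin(z')/z'$. The integrals can be exchanged because $\text{Si}(z)$ is bounded. Equation~(\ref{dP_Si}) holds for any $\omega_m$.

At unequal times, $K$ depends on how neighboring trajectories separate. In the first term, however, the integral over $\eta'$ can be taken inside the bracket. If $V_j^{\text{in}}$ and $V_j^{\text{out}}$ are the initial and final values of $V_j$, then
\begin{equation}
\int d\eta'\,\text{sgn}(\eta-\eta')\dot{V}_j(\eta')=2V_j(\eta)-V_j^{\text{in}}-V_j^{\text{out}}.
\end{equation}
Since $\{V_j^{\text{out}}-V_j^{\text{in}},V_j^{\text{in}}+V_j^{\text{out}}\}=2\{V_j^{\text{out}},V_j^{\text{in}}\}$, it follows that
\begin{equation}
\label{sgn}
\int d\eta d\eta'\,K(\eta,\eta')\,\text{sgn}(\eta-\eta')=2\int d\eta\,\{\dot{V}_j(\eta),V_j(\eta)\}-2\{V_j^{\text{out}},V_j^{\text{in}}\}.
\end{equation}
In the second term of Eq.~(\ref{dP_Si}) we use $|\text{Si}(z)-z|\le|z|^3/18$. We also introduce $b_j=\bm{a}_j\cdot\bm{x}-\eta V_j$, which satisfies $\dot{b}_j=-\eta\dot{V}_j$ and is constant outside the field. By indicating with $\Delta$ the difference between final and initial values, we have
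\begin{equation}
\label{linear}
\int d\eta d\eta'\,K(\eta,\eta')(\eta-\eta')=-2\{\Delta b_j,\Delta V_j\}.
\end{equation}

The bracket at equal retarded times in Eq.~(\ref{sgn}) can be computed without solving the equations of motion. Every trajectory crosses the null plane $(nx)=\eta$ exactly once, and the Hamiltonian flow preserves the brackets. We can therefore use canonical variables on that plane, as in Dirac's front form of dynamics \cite{Dirac}. Let $\mathcal{P}^{\mu}=\pi^{\mu}+eA^{\mu}$. At fixed $\eta$, the canonical one-form is
\begin{equation}
-\mathcal{P}_{\mu}dx^{\mu}=(\bm{a}_j\cdot\bm{\mathcal{P}})\,d(\bm{a}_j\cdot\bm{x})-(n\mathcal{P})\,d(\bm{n}\cdot\bm{x}),
\end{equation}
which identifies the three canonical pairs. If $a^{\mu}$ and $a^{\prime\mu}$ are any two of the four-vectors $n^{\mu}$ and $a_j^{\mu}=(0,\bm{a}_j)$, it follows that
\begin{equation}
\label{brackets}
\{x^{\mu},(a\pi)\}=-a^{\mu},\qquad\{(a\pi),(a'\pi)\}=-e(aFa'),
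\end{equation}
where $(aFa')=a_{\mu}F^{\mu\nu}a'_{\nu}$ and $F^{\mu\nu}=\partial^{\mu}A^{\nu}-\partial^{\nu}A^{\mu}$.

Now we define $\epsilon_j^{\mu}=a_j^{\mu}+V_jn^{\mu}$. These four-vectors satisfy $(\epsilon_jn)=(\epsilon_j\pi)=0$ and $(\epsilon_i\epsilon_j)=-\delta_{ij}$, and they are such that $dV_j=-(\epsilon_jd\pi)/\kappa$. The Lorentz equation $\dot{\pi}^{\mu}=eF^{\mu\nu}\pi_{\nu}/\kappa$ then gives
\begin{equation}
\label{Vdot}
\dot{V}_j=-\frac{e}{\kappa^2}(\epsilon_jF\pi),
\end{equation}
and Eq.~(\ref{brackets}) gives
\begin{equation}
\label{flow}
\{x^{\mu},V_j\}=\frac{\epsilon_j^{\mu}}{\kappa},\qquad
\{\pi^{\mu},V_j\}=\frac{e}{\kappa}\left[F^{\mu\nu}\epsilon_{j,\nu}-\frac{(\pi F\epsilon_j)}{\kappa}n^{\mu}\right].
\end{equation}
Equation~(\ref{brackets}) leaves the coefficient of $n^{\mu}$ in the second bracket free, and we have fixed it by the on-shell condition $\pi_{\mu}\{\pi^{\mu},V_j\}=0$. For each value of $j$ the bracket of $\epsilon_j^{\mu}$ with $V_j$ vanishes. By applying Eq.~(\ref{flow}) to the factors $F^{\mu\nu}(x)$, $\pi^{\mu}$, and $\kappa^{-2}$ in Eq.~(\ref{Vdot}), we obtain $\{\dot{V}_j,V_j\}=Q/\kappa^3$, with
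\begin{equation}
\label{Q_cov}
Q=-e\,\epsilon_j^{\lambda}\epsilon_j^{\mu}(\partial_{\lambda}F_{\mu\nu})\pi^{\nu}-e^2(\epsilon_jF^2\epsilon_j)+\frac{3e^2}{\kappa}(nF\epsilon_j)(\epsilon_jF\pi).
\end{equation}

In the instantaneous rest frame, $\pi^{\mu}=(m,\bm{0})$, $n^{\mu}=(\kappa/m)(1,\bm{n}_*)$, and $\epsilon_j^{\mu}=(0,\bm{\epsilon}_j)$, with $\bm{\epsilon}_1$, $\bm{\epsilon}_2$, and $\bm{n}_*$ orthonormal. For each $j$, one has there
\begin{equation}
\begin{gathered}
(\epsilon_jF\pi)=-m\,\bm{\epsilon}_j\cdot\bm{E}_*,\qquad
(nF\epsilon_j)=\frac{\kappa}{m}\bm{\epsilon}_j\cdot(\bm{E}_*+\bm{n}_*\times\bm{B}_*),\\
(\epsilon_jF^2\epsilon_j)=(\bm{\epsilon}_j\times\bm{B}_*)^2-(\bm{\epsilon}_j\cdot\bm{E}_*)^2.
\end{gathered}
\end{equation}
The sum over $j$ then yields
\begin{equation}
\label{Q}
Q=em\bm{\nabla}_{*\perp}\cdot\bm{E}_*-e^2\left[2\bm{E}_{*\perp}^2+\bm{B}_{*\perp}^2+2B_{*\parallel}^2-3\bm{n}_*\cdot(\bm{E}_*\times\bm{B}_*)\right],
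\end{equation}
where $\parallel$ and $\perp$ refer to $\bm{n}_*$. By collecting Eqs.~(\ref{dP_Si}), (\ref{sgn}), and (\ref{linear}), we arrive at
\begin{equation}
\label{main_angular}
\frac{d\,\delta P}{d\Omega}=\frac{\hbar\alpha}{8\pi m}\int\frac{d\tau}{\kappa^2}\,Q-\frac{\hbar\alpha}{8\pi}\{V_j^{\text{out}},V_j^{\text{in}}\}+\frac{\hbar\alpha\omega_m}{4\pi^2}\{\Delta b_j,\Delta V_j\}+O(\hbar\alpha\omega_m^3).
\end{equation}
The first term is a single integral of the field and its gradient along the trajectory. The other two depend only on the classical scattering map, which sends the incoming straight line to the outgoing one. The first two terms do not depend on $\omega_m$. There is also no term proportional to $\log\omega_m$, so that at this order the coefficient of the infrared logarithm retains its classical value $\alpha\langle(\Delta\bm{V})^2\rangle/4\pi^2$.

\section{Quantum correction to the total photon yield}
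\label{Sec_total}
We indicate by $\delta P_{\text{loc}}$ and $\delta P_{\text{IR}}$ the angular integrals of the first and of the second term in Eq.~(\ref{main_angular}). The invariance of $\omega^2d\Omega$ implies that $d\Omega/\kappa^2=d\Omega_*/m^2$. At each $\tau$ we thus only need the average of Eq.~(\ref{Q}) over $\bm{n}_*$:
\begin{equation}
\int\frac{d\Omega_*}{4\pi}\,Q=\frac{2}{3}em\varrho_*-\frac{4}{3}e^2(\bm{E}_*^2+\bm{B}_*^2).
\end{equation}
Here, $\varrho_*=\bm{\nabla}_*\cdot\bm{E}_*$ is the rest-frame charge density of the sources of the background, which vanishes for a laser pulse in vacuum. Since $\sigma_T=2\hbar\alpha e^2/3m^2$, the result is
\begin{equation}
\label{dP_loc}
\delta P_{\text{loc}}=-\frac{\sigma_T}{m}\int d\tau\,(\bm{E}_*^2+\bm{B}_*^2)+\frac{\hbar\alpha e}{3m^2}\int d\tau\,\varrho_*.
\end{equation}

For the second term we note that $V_j^{\text{in}}$ depends only on $\bm{p}$, and $V_j^{\text{out}}$ only on $\bm{p}'=\bm{p}'(\bm{x}_0,\bm{p})$. Hence,
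\begin{equation}
\{V_j^{\text{out}},V_j^{\text{in}}\}=\frac{\partial p^{\prime a}}{\partial x_0^b}\frac{\partial V_j^{\text{out}}}{\partial p^{\prime a}}\frac{\partial V_j^{\text{in}}}{\partial p^b}=-\frac{1}{2}\frac{\partial p^{\prime a}}{\partial x_0^b}\frac{\partial^2(\Delta\bm{V})^2}{\partial p^{\prime a}\partial p^b}.
\end{equation}
The angular integral of $(\Delta\bm{V})^2$ is the usual soft-photon function \cite{Landau4},
\begin{equation}
\Gamma(\bm{p},\bm{p}')=\int\frac{d\Omega}{8\pi}(\Delta\bm{V})^2=\vartheta\coth\vartheta-1,\qquad\cosh\vartheta=\frac{(pp')}{m^2},
\end{equation}
and therefore
\begin{equation}
\label{dP_IR}
\delta P_{\text{IR}}=\frac{\hbar\alpha}{2}\bm{\nabla}_{\bm{x}_0}\cdot\bm{Y},\qquad
\bm{Y}(\bm{x}_0,\bm{p})=\left.\bm{\nabla}_{\bm{p}}\Gamma(\bm{p},\bm{p}')\right|_{\bm{p}'=\bm{p}'(\bm{x}_0,\bm{p})},
\end{equation}
where the gradient of $\Gamma$ is taken at fixed $\bm{p}'$. For $\varrho_*=0$, the sum of Eqs.~(\ref{dP_loc}) and (\ref{dP_IR}) gives Eq.~(\ref{main_intro}).

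The term $\delta P_{\text{IR}}$ measures how strongly the pulse acts as a lens for the electrons. It vanishes in a plane wave, unipolar or not, because there $\bm{p}'$ does not depend on $\bm{x}_0$. Moreover, an integration by parts gives $\langle\delta P_{\text{IR}}\rangle=-(\hbar\alpha/2)\int d^3\bm{x}_0d^3\bm{p}\,\bm{Y}\cdot\bm{\nabla}_{\bm{x}_0}W$, and $\bm{Y}=\bm{0}$ for undeflected electrons. The term thus also averages to zero for a beam that is uniform over the region where electrons are deflected. In both cases, the whole correction in a source-free field at $\omega_m\to0$ is the first term of Eq.~(\ref{dP_loc}), and it is negative.

The relation with ultrarelativistic results is seen from the identity $\bm{E}_*^2+\bm{B}_*^2=2\bm{E}_*^2+\bm{B}^2-\bm{E}^2$ and from Larmor's formula $d\mathcal{E}_c/dt=\sigma_T\bm{E}_*^2$. For $\varrho_*=0$, they give
\begin{equation}
\label{dP_Larmor}
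\delta P_{\text{loc}}=-2\int\frac{dt}{\pi^0}\frac{d\mathcal{E}_c}{dt}-\frac{\sigma_T}{m}\int d\tau\,(\bm{B}^2-\bm{E}^2).
\end{equation}
The first term equals $-(4\alpha m/3\hbar)\int d\tau\,\chi^2$. This agrees with the rate in a constant crossed field, $dP/d\tau=(5\alpha m\chi/2\sqrt{3}\hbar)[1-8\chi/(5\sqrt{3})+\ldots]$ \cite{Ritus,Baier}. The leading term of that rate applies to a pulse only within the locally-constant field approximation, whereas Eq.~(\ref{dP_Larmor}) shows that the next term needs no such approximation. In the opposite case of a weak wave of rest-frame frequency $\omega_*$, the Klein-Nishina cross section $\sigma_T(1-2\hbar\omega_*/m+\ldots)$ \cite{Landau4} multiplied by the photon flux $(\bm{E}_*^2+\bm{B}_*^2)/2\hbar\omega_*$ again reproduces Eq.~(\ref{dP_loc}).

\subsection{Interpretation of the correction in terms of phase-space contraction}
The Landau-Lifshitz radiation-reaction force $\bm{F}_R$ \cite{Landau2} does not conserve phase-space volume. Its divergence in momentum space is given in Eq.~(6) of Ref.~\cite{Tamburini}. With $\gamma=\pi^0/m$ and
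\begin{equation}
\bm{E}_*^2+\bm{B}_*^2=\bm{E}^2+\bm{B}^2+2\gamma^2\left[(\bm{v}\times\bm{E})^2+(\bm{v}\times\bm{B})^2-2\bm{v}\cdot(\bm{E}\times\bm{B})\right],
\end{equation}
that result reads in our units
\begin{equation}
\gamma\bm{\nabla}_{\bm{\pi}}\cdot\bm{F}_R=-\frac{2\sigma_T}{m}(\bm{E}_*^2+\bm{B}_*^2)+\frac{2\hbar\alpha e}{3m^2}\varrho_*.
\end{equation}
A comparison with Eq.~(\ref{dP_loc}) shows that, source term included,
\begin{equation}
\label{contraction}
\delta P_{\text{loc}}=\frac{1}{2}\int dt\,\bm{\nabla}_{\bm{\pi}}\cdot\bm{F}_R=\frac{1}{2}\log\mathcal{J}.
\end{equation}
Here, $\mathcal{J}$ is the Jacobian of the Landau-Lifshitz flow across the field, and its logarithm is taken at first order in $\bm{F}_R$. Both sides of Eq.~(\ref{contraction}) are pure numbers that do not contain $\hbar$.

\subsection{A note on the average over the initial state}
The reference quantity in Eq.~(\ref{split}) is the yield $\langle P_c\rangle$ of a classical ensemble distributed according to $W$. For a minimum-uncertainty packet, it differs from the yield on the central trajectory by a relative amount that is itself of order $\hbar$ and depends on the shape of the packet. The function $\delta P(\bm{x}_0,\bm{p})$ is what remains after this spread has been accounted for, and it is the same for all states.

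The emission rate of a slow electron in a magnetic field $\bm{B}$ illustrates the distinction. Let $\omega_c=|e\bm{B}|/m$ and $\gamma_c=2\sigma_T\bm{B}^2/m$. The classical power is $\gamma_c$ times the transverse kinetic energy, whose average in the $\ell$th orbital Landau level is $\hbar\omega_c(\ell+1/2)$. The classical ensemble therefore emits photons at the rate $\gamma_c(\ell+1/2)$. Equation~(\ref{dP_loc}) adds $-\gamma_c/2$, which gives the known dipole rate $\gamma_c\ell$ and, in particular, a stable ground state. This correction comes entirely from the second term of Eq.~(\ref{dP_Larmor}), which is absent in the quasiclassical approximation.

\section{Photon yield in a plane wave and within the quasiclassical approximation}
\label{Sec_PW}
In a plane wave the probability is known to all orders in $\hbar$, and this allows for a test of Eq.~(\ref{main_angular}) at every angle and energy. Let the field depend only on $(n_Lx)$, with $n_L^2=0$. We set $p_-=(n_Lp)$ and
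\begin{equation}
\varepsilon_n=\frac{p_-}{(n_Ln)},\qquad\nu=\frac{\omega}{1-\hbar\omega/\varepsilon_n},\qquad y=\frac{\hbar\nu}{\varepsilon_n}.
\end{equation}
The replacement $\omega\to\nu$ is the known effect of recoil on the emission phase \cite{Baier,Lindhard,Seipt}. In these variables, the spin-averaged probability computed with Volkov states (Eq.~(4) in Ref.~\cite{DPA}) is
\begin{equation}
\frac{dP}{d\omega d\Omega}=-\frac{\alpha\nu}{4\pi^2}\int d\tau d\tau'\,e^{i\nu(\eta-\eta')}\left\{1+\frac{1+(1+y)^2}{2(1+y)}\left[\frac{(\pi(\tau)\pi(\tau'))}{m^2}-1\right]\right\}.
\end{equation}
By current conservation, the double integral of the phase factor times $(\pi(\tau)\pi(\tau'))/m^2$ is $-|\bm{f}(\nu)|^2/\nu^2$. That of the phase factor alone is $|f_0(\nu)|^2/\nu^2$, with $f_0(\nu)=\int d\eta\,e^{i\nu\eta}\,d(m/\kappa)/d\eta$. Since $d\omega/\omega=d\nu/[\nu(1+y)]$, for $\hbar\omega_m<\varepsilon_n$ we find
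\begin{equation}
\label{PW_exact}
\frac{dP}{d\Omega}=\frac{\alpha}{4\pi^2}\int_{\nu_m}^{\infty}\frac{d\nu}{\nu}\left[w(y)|\bm{f}(\nu)|^2+w_0(y)|f_0(\nu)|^2\right],
\end{equation}
where $\nu_m$ is the value of $\nu$ at $\omega=\omega_m$ and
\begin{equation}
w(y)=\frac{1}{2(1+y)}+\frac{1}{2(1+y)^3},\qquad w_0(y)=\frac{y^2}{2(1+y)^3}.
\end{equation}
For each trajectory, the quasiclassical spectrum in an arbitrary field (Eq.~(49) in Ref.~\cite{DPA}) leads to the same Eq.~(\ref{PW_exact}), with $\varepsilon_n$ replaced by $\varepsilon$ and with $\kappa=\varepsilon(1-\bm{n}\cdot\bm{v})$ in $f_0$. The next two equations therefore hold in that case as well.

We have $w(0)=1$, $w'(0)=-2$, and $0<w''(y)\le7$ for $y\ge0$. Thus, $0\le w(y)-1+2y\le7y^2/2$, and also $0\le w_0(y)\le y^2/2$. By inserting these inequalities into Eq.~(\ref{PW_exact}), we obtain
\begin{equation}
\label{bound}
0\le\frac{dP(\omega_m)}{d\Omega}-\frac{dP_c(\nu_m)}{d\Omega}+\frac{2}{\varepsilon_n}\frac{d\mathcal{E}_c(\nu_m)}{d\Omega}\le\frac{\alpha\hbar^2}{8\pi^2\varepsilon_n^2}\int_0^{\infty}d\nu\,\nu\left(7|\bm{f}|^2+|f_0|^2\right),
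\end{equation}
where $d\mathcal{E}_c(\nu_m)/d\Omega=(\hbar\alpha/4\pi^2)\int_{\nu_m}^{\infty}d\nu\,|\bm{f}|^2$ is the classical energy radiated above $\nu_m$. No expansion has been made. Equation~(\ref{bound}) is valid for any $\chi$, and its right-hand side is finite and independent of $\omega_m$. By using $\nu_m=\omega_m+\hbar\omega_m^2/\varepsilon_n+O(\hbar^2)$ and $|\bm{f}(\nu)|^2=(\Delta\bm{V})^2+O(\nu^2)$, we read off the first-order correction
\begin{equation}
\label{PW_first}
\frac{d\,\delta P}{d\Omega}=-\frac{2}{\varepsilon_n}\frac{d\mathcal{E}_c}{d\Omega}+\frac{\alpha}{4\pi^2}\frac{\hbar\omega_m}{\varepsilon_n}(\Delta\bm{V})^2+O(\hbar\alpha\omega_m^3),
\end{equation}
where $d\mathcal{E}_c/d\Omega=(\hbar\alpha/4\pi)\int d\eta\,\dot{\bm{V}}^2$ includes all frequencies.

We now verify that Eq.~(\ref{main_angular}) reduces to Eq.~(\ref{PW_first}) in a plane wave. Its second term vanishes, as noted above. For the first term, let $\zeta$ be the cosine of the rest-frame angle between $\bm{n}_*$ and the propagation direction of the wave, so that $1-\zeta=m^2/(\kappa\varepsilon_n)$. In a plane wave,
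\begin{equation}
\begin{gathered}
\bm{B}_*^2=\bm{E}_*^2,\qquad E_{*\parallel}^2+B_{*\parallel}^2=(1-\zeta^2)\bm{E}_*^2,\\
\bm{n}_*\cdot(\bm{E}_*\times\bm{B}_*)=\zeta\bm{E}_*^2,\qquad\bm{\nabla}_{*\perp}\cdot\bm{E}_*=\zeta\,\partial_{t_*}E_{*\parallel}.
\end{gathered}
\end{equation}
The Lorentz equation gives $\dot{\kappa}=-eE_{*\parallel}$ and $d(\kappa\dot{\kappa})/d\eta=e^2(1-\zeta)\bm{E}_*^2-em\,\partial_{t_*}E_{*\parallel}$. Equation~(\ref{Q}) then becomes
\begin{equation}
Q=-\zeta\frac{d(\kappa\dot{\kappa})}{d\eta}-4e^2(1-\zeta)\bm{E}_*^2+3e^2E_{*\parallel}^2.
\end{equation}
Since $d(\zeta/\kappa^3)/d\eta=(1-4\zeta)\dot{\kappa}/\kappa^4$ and $\dot{\bm{V}}^2=e^2m^2\bm{E}_{*\perp}^2/\kappa^4$, an integration by parts leads to
\begin{equation}
\int d\eta\,\frac{Q}{\kappa^3}=-4e^2\int d\eta\,\frac{(1-\zeta)\bm{E}_{*\perp}^2}{\kappa^3}=-\frac{4}{\varepsilon_n}\int d\eta\,\dot{\bm{V}}^2,
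\end{equation}
which reproduces the first term of Eq.~(\ref{PW_first}).

For the third term, Eq.~(\ref{flow}) shows that $V_j^{\text{in}}$ generates a translation of the incoming straight line by $\epsilon_j^{\mu}/\kappa$. Up to a shift along the line, this is the translation by $d^{\mu}=[\epsilon_j^{\mu}-(n_L\epsilon_j)\pi^{\mu}/p_-]/\kappa$. Since $(n_Ld)=0$, the latter is a symmetry of the wave and it displaces the whole trajectory. It therefore changes $\Delta b_j$ by $-(nd)\Delta V_j=(n_L\epsilon_j^{\text{in}})\Delta V_j/p_-$. The same argument applies to $V_j^{\text{out}}$. With $\epsilon_j^{\text{out},\mu}-\epsilon_j^{\text{in},\mu}=\Delta V_jn^{\mu}$, we conclude that $\{\Delta b_j,\Delta V_j\}=(\Delta\bm{V})^2/\varepsilon_n$, and the check is complete.

\subsection{A note on the origin and the size of the cutoff-independent term}
For $\varepsilon_n=\varepsilon$, the second term of Eq.~(\ref{PW_first}) is Eq.~(\ref{DPA_result}). The first term is missing in Ref.~\cite{DPA}, although Eq.~(\ref{bound}) shows that it follows from the same quasiclassical spectrum. In that work the kernel of the double time integral is expanded for large $\Phi=\varepsilon(\eta-\eta')/\hbar$. At $\omega_m\to0$, the difference between the quantum and the classical kernels multiplying $(\alpha/4\pi^2)\dot{\bm{V}}(\eta)\cdot\dot{\bm{V}}(\eta')$ is
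\begin{equation}
C(\Phi)=\int_0^{\infty}dy\,\frac{w(y)-1}{y}\cos(y\Phi).
\end{equation}
This function decreases as $\Phi^{-2}$ and is thus of order $\hbar^2$ at fixed $\eta\neq\eta'$. However, Fourier inversion gives $\int d\Phi\,C(\Phi)=\pi w'(0)=-2\pi$. The narrow region $|\Phi|\lesssim1$, where the expansion fails, therefore acts as $-2\pi(\hbar/\varepsilon)\delta(\eta-\eta')$, and this contact term produces exactly $-(2/\varepsilon)d\mathcal{E}_c/d\Omega$.

To compare the two terms, we consider a linearly polarized plane wave with electric field $E_0\psi(\varphi)$, where $\varphi=\omega_0(n_Lx)$. With $\xi_0=|e|E_0/m\omega_0$ and $\chi_0=(p_-/m)E_0/F_{cr}$, Eq.~(\ref{dP_loc}) becomes
\begin{equation}
\delta P_{\text{loc}}=-\frac{4}{3}\alpha\xi_0\chi_0\int d\varphi\,\psi^2(\varphi).
\end{equation}
The example in Ref.~\cite{DPA} has $\xi_0\approx53$, $\chi_0\approx0.16$, and a four-cycle pulse. If we ignore focusing and take $\psi=\sin^2(\varphi/8)\cos\varphi$ for $0<\varphi<8\pi$, the integral is $3\pi/2$ and $\delta P_{\text{loc}}=-2\pi\alpha\xi_0\chi_0\approx-0.4$. For the transverse momentum transfer of $0.153\;\text{MeV}$ reported there, $\vartheta\approx0.3$. At $\hbar\omega_m/\varepsilon=5\times10^{-9}$, the angular integral of Eq.~(\ref{DPA_result}) is then $(2\alpha/\pi)\Gamma\,\hbar\omega_m/\varepsilon\approx7\times10^{-13}$. These numbers only compare the two first-order terms. A prediction of the yield at such parameters would also need higher orders in $\chi_0$ and radiation reaction.

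\section{Conclusions}
\label{Sec_concl}
We have determined the first quantum correction to the yield of photons emitted above a frequency $\omega_m$ by an unpolarized electron, with no restriction on the electron energy or on the geometry of the smooth background field. The correction has a finite limit as $\omega_m\to0$, which consists of a local term and of an infrared boundary term. After integration over the angles, the local term is proportional, in a source-free field, to the field energy density in the electron rest frame. It equals one half of the logarithm of the Jacobian of the Landau-Lifshitz flow. The boundary term is fixed by the dependence of the final momentum on the impact point, and it vanishes in plane waves.

The correction proportional to $\hbar\omega_m/\varepsilon$ found in Ref.~\cite{DPA} is the quasiclassical form of the next term in the expansion in $\omega_m$. For the parameters considered there, we estimate it to be more than eleven orders of magnitude smaller than the local term in the total yield.

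The general formulas hold at tree level, and they are the first terms of an asymptotic expansion in $\hbar$. We have given a remainder bound with explicit constants only for plane waves and within the quasiclassical approximation. Polarized electrons receive an additional contribution of the same order from the matrices $s_j$ in Eq.~(\ref{symbol}), which we have not computed.

\appendix
\section{Derivation of the symbol of the emission operator}
Here we derive Eq.~(\ref{symbol}) and the high-frequency estimate used in Eq.~(\ref{split}). The reduction to two-component wave functions follows space-adiabatic perturbation theory \cite{Panati}. From the Weyl calculus \cite{Zworski} we use the following facts. A symbol that is bounded with all its derivatives defines a bounded operator. The expansions of the product $\star$ and of the Heisenberg evolution over a finite time (Egorov's theorem) have remainders controlled by finitely many derivatives of the symbols. In this appendix $(\bm{x},\bm{p})$ are canonical variables at a generic time, $\bm{\pi}=\bm{p}-e\bm{A}$, $\pi^0=\sqrt{m^2+\bm{\pi}^2}$, $\bm{v}=\bm{\pi}/\pi^0$, and a hat turns a symbol into its operator.

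The symbol of the Dirac Hamiltonian is $H=\bm{\alpha}\cdot\bm{\pi}+\beta m+eA^0$. We choose the representation
\begin{equation}
\bm{\alpha}=\begin{pmatrix}0&i\bm{\sigma}\\-i\bm{\sigma}&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}\mathbb{I}&0\\0&-\mathbb{I}\end{pmatrix},\qquad
u_0=\frac{1}{\sqrt{2\pi^0(\pi^0+m)}}\begin{pmatrix}(\pi^0+m)\mathbb{I}\\-i\bm{\sigma}\cdot\bm{\pi}\end{pmatrix},
\end{equation}
where $\bm{\sigma}$ are the Pauli matrices. The $4\times2$ matrix $u_0$ satisfies $Hu_0=h_0u_0$ with $h_0=\pi^0+eA^0$, as well as $u_0^{\dagger}u_0=\mathbb{I}$ and $u_0^{\dagger}\bm{\alpha}u_0=\bm{v}\,\mathbb{I}$. All $2\times2$ blocks of $H$, $\bm{\alpha}$, and $u_0$ belong to the real algebra $\mathbb{H}$ of the matrices $r_0\mathbb{I}+i\bm{r}\cdot\bm{\sigma}$ with real $r_0$ and $\bm{r}$. This algebra is closed under products, Hermitian conjugation, and differentiation. A Hermitian matrix in $i\mathbb{H}$ must have $r_0=0$, and so it is traceless.

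We look for series $u=u_0+\hbar u_1+\ldots$ and $h=h_0\mathbb{I}+\hbar h_1+\ldots$ such that
\begin{equation}
\label{intertwine}
H\star u-i\hbar\partial_tu=u\star h,\qquad u^{\dagger}\star u=\mathbb{I}.
\end{equation}
At order $\hbar^l$, the first equation fixes $(H-h_0)u_l-u_0h_l$ in terms of lower orders. Since $H-h_0=-2\pi^0(1-u_0u_0^{\dagger})$ and $\pi^0\ge m$, it determines $h_l$ and $(1-u_0u_0^{\dagger})u_l$. The second equation determines $u_0^{\dagger}u_l$, which we take to be Hermitian. The resulting symbol $h=u^{\dagger}\star(H\star u-i\hbar\partial_tu)$ is Hermitian, and for $|t|\ge T$ one has exactly $u=u_0(\bm{p})$ and $h=\pi^0\,\mathbb{I}$. At first order,
\begin{equation}
\begin{gathered}
h_1=iu_0^{\dagger}R,\qquad u_1=i\left[\frac{(1-u_0u_0^{\dagger})R}{2\pi^0}-\frac{1}{4}u_0\{u_0^{\dagger},u_0\}\right],\\
R=\frac{1}{2}\{H,u_0\}-\frac{1}{2}\{u_0,h_0\}-\partial_tu_0.
\end{gathered}
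\end{equation}
The blocks of $R$ are in $\mathbb{H}$. Thus, $h_1$ and the blocks of $u_1$ are in $i\mathbb{H}$, and $\text{tr}\,h_1=0$. In the same way, for a real function $g(\bm{x})$ the first-order term of the Hermitian symbol $u^{\dagger}\star(g\,\bm{\alpha}\cdot\bm{a}_j)\star u$ is in $i\mathbb{H}$ and is traceless. By taking $g=\cos(\bm{k}\cdot\bm{x})$ and $g=\sin(\bm{k}\cdot\bm{x})$, we obtain
\begin{equation}
\label{J}
J_j\equiv u^{\dagger}\star(\bm{\alpha}\cdot\bm{a}_j\,e^{-i\bm{k}\cdot\bm{x}})\star u=\bm{a}_j\cdot\bm{v}\,e^{-i\bm{k}\cdot\bm{x}}\,\mathbb{I}+\hbar\,(\text{traceless})+O(\hbar^2).
\end{equation}

Let $\mathcal{U}(t,s)$ be the evolution operator generated by $\hat{h}$, and set $\mathcal{U}_t=\mathcal{U}(t,-T)$. Equation~(\ref{intertwine}) implies that $U(t,s)\hat{u}(s)=\hat{u}(t)\,\mathcal{U}(t,s)$ to all orders in $\hbar$. Moreover, $\hat{u}(\pm T)$ maps the two-component wave functions isometrically onto the range of $\Lambda$. Apart from the unitary factor $\mathcal{U}_T$ on the left, the emission operator is therefore
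\begin{equation}
\label{M_eff}
M_j=\int dt\,e^{i\omega t}\,\mathcal{U}_t^{\dagger}\hat{J}_j(t)\,\mathcal{U}_t.
\end{equation}

The structure of Eq.~(\ref{J}) is preserved by the evolution. Indeed, the symbol $O=O_0+\hbar O_1+\ldots$ of $\mathcal{U}^{\dagger}(t,s)\hat{J}_j(t)\,\mathcal{U}(t,s)$ obeys $\partial_sO+(i/\hbar)(h\star O-O\star h)=0$. At zeroth order, $O_0$ remains a multiple of $\mathbb{I}$ and is transported along the classical trajectories. At first order,
\begin{equation}
\partial_sO_1+\{O_1,h_0\}+i[h_1,O_1]+\{O_0,h_1\}=0.
\end{equation}
The last two terms are traceless. Hence $\text{tr}\,O_1$, which vanishes at $s=t$, vanishes for all $s$.

The infinite intervals $|t|>T$ in Eq.~(\ref{M_eff}) can be integrated exactly. There, $\hat{J}_j$ connects the free momenta $\bm{p}\pm\hbar\bm{k}/2$, whose energies we call $\varepsilon_{\pm}$. The integral over $t>T$ multiplies the symbol $J_j(T)$ by
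\begin{equation}
\frac{ie^{i\omega T}}{\omega-(\varepsilon_+-\varepsilon_-)/\hbar}=\frac{ie^{i\omega T}}{\omega-\bm{k}\cdot\bm{v}}+O(\hbar^2),
\end{equation}
which is the classical factor with no first-order term. The preceding argument then applies to the evolution from $T$ back to $-T$, and the interval $t<-T$ is treated analogously. The symbol of $M_j$ is thus $\int dt\,\bm{a}_j\cdot\bm{v}\,e^{i\omega\eta}\,\mathbb{I}=(i/\omega)f_j\,\mathbb{I}$, plus a traceless term of order $\hbar$, plus $O(\hbar^2)$. This is Eq.~(\ref{symbol}).

It remains to control the remainder at large $\omega$, which we do by integrating by parts in time before expanding in $\hbar$. We set $\bm{q}=\hbar\bm{k}$ and write $\hat{J}_j=e^{-i\bm{k}\cdot\bm{x}}\hat{X}$. The symbol $X=u^{\dagger}(\bm{x},\bm{p}-\bm{q})\star[\bm{\alpha}\cdot\bm{a}_j\,u(\bm{x},\bm{p})]$ is bounded with all its derivatives, uniformly in $\bm{q}$. The momentum of the electron before the emission stays bounded, so that $X$ can be cut off smoothly outside a bounded set of values of $\bm{p}$. For any symbol $Z$, one has
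\begin{equation}
\label{parts}
\frac{d}{dt}\left[e^{i\omega t}\,\mathcal{U}_t^{\dagger}e^{-i\bm{k}\cdot\bm{x}}\hat{Z}\,\mathcal{U}_t\right]=e^{i\omega t}\,\mathcal{U}_t^{\dagger}e^{-i\bm{k}\cdot\bm{x}}\left(i\omega\hat{D}\hat{Z}+\frac{i}{\hbar}[\hat{h},\hat{Z}]+\partial_t\hat{Z}\right)\mathcal{U}_t,
\end{equation}
where
\begin{equation}
D=\mathbb{I}+\frac{h(\bm{x},\bm{p}-\bm{q})-h(\bm{x},\bm{p})}{\hbar\omega}=\mathbb{I}-\int_0^1d\lambda\,\bm{n}\cdot\bm{\nabla}_{\bm{p}}h(\bm{x},\bm{p}-\lambda\bm{q}).
\end{equation}
The derivatives of $D$ are bounded uniformly in $\bm{q}$. Since $\pi^0$ is a convex function of $\bm{p}$, the leading term of $D$ is at least $1-\bm{n}\cdot\bm{v}$, which has a positive lower bound on the support of $X$. Thus, $D$ has an inverse $D^{-1}$ with respect to $\star$ on that set, uniformly in $\bm{q}$.

With the choice $Z=D^{-1}\star X/(i\omega)$, Eq.~(\ref{parts}) shows that $\hat{X}$ can be replaced in Eq.~(\ref{M_eff}) by $-(i/\hbar)[\hat{h},\hat{Z}]-\partial_t\hat{Z}$. The total derivative does not contribute because of the adiabatic damping. As the leading term of $h$ is a multiple of $\mathbb{I}$, the new symbol is $1/\omega$ times a symbol with the same uniform bounds as $X$, and it vanishes for $|t|\ge T$. After $L$ such steps,
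\begin{equation}
M_j=\frac{1}{\omega^L}\int_{-T}^Tdt\,e^{i\omega t}\,\mathcal{U}_t^{\dagger}e^{-i\bm{k}\cdot\bm{x}}\hat{X}_L\,\mathcal{U}_t,
\end{equation}
where $X_L$ is smooth and uniformly bounded in $\bm{x}$, $\bm{p}$, and $\bm{q}$, together with its derivatives.

If $\text{Tr}(\rho M_j^{\dagger}M_j)$ is now expanded to first order in $\hbar$, positive powers of $\omega$ arise only from the derivatives of $e^{-i\bm{k}\cdot\bm{x}}$ and from the Taylor expansion in $\bm{q}$. Their number $N$ does not depend on $L$. For $\omega\ge\omega_m$ the remainder is thus bounded by $C_L\hbar^2\omega^{N-2L}$, with a constant $C_L$ independent of $\hbar$, $\omega$, and $\bm{n}$. Since $L$ is arbitrary and the coefficients of an asymptotic expansion are unique, this is the estimate stated below Eq.~(\ref{spectrum}).

\end{document}
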